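\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{defn}[subsubsection]{Definition}

\newcommand{\fs}{/\!\!/}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ob}{Ob}
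\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Resolution of singularities in invariant theory]{Resolution of singularities, Invariant theory \& Moduli spaces in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group with Coxeter number $h$ over an algebraically closed field of odd characteristic $p>h$. We prove that if $V$ is a $G$-module of height less than $p$ with a stable point, then $V\fs G$ has a projective resolution of singularities. As a first application of the method, we resolve the moduli space of semistable principal $G$-bundles on a curve of genus $\ge 2$, for every $G$ and every $p>h$. As a second application, we resolve the moduli spaces of Higgs bundles, and of sheaves on K3 and abelian surfaces, as soon as $p$ exceeds the divisibility of the numerical invariants. For these spaces the parameter scheme is itself singular, and we show that Kirwan's blow-ups make it smooth.
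\end{abstract}

\maketitle

\section*{Introduction}
Let $K$ be an algebraically closed field of characteristic $p>2$. In \cite{lrss}, Lakshmibai, Raghavan, Sankaran and Shukla study the singularities of the moduli space of rank $2$ bundles on a curve through the $SL_2$-invariants of several copies of $sl_2$. From a standard monomial basis they recover the theorem of Mehta and Ramadas \cite{mr} that this space is Cohen-Macaulay. Cohen-Macaulayness is now known for vector bundles of every rank (cf. \cite{ha,vbm}).

Our goal is to resolve the singularities of such quotients. By a \emph{resolution} of $M$ we mean a projective birational morphism from a smooth scheme to $M$. In rank $2$, resolutions were constructed by Seshadri \cite{ses} and by Narasimhan and Ramanan \cite{nr}; Venkata Balaji \cite{vb} extended the former to characteristic $2$. In characteristic $0$, Kirwan \cite{ki} reduces a GIT quotient of a smooth variety to an orbifold by canonical blow-ups. Edidin and Rydh \cite{er} extended her construction to stacks with good moduli spaces, but in characteristic $p$ this excludes stabilizers such as $SL_2$. Spreading out from characteristic $0$ gives resolutions only for $p$ beyond an unspecified bound.

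Write $h(G)$ for the Coxeter number of a connected reductive group $G$, and $\hgt_G(V)$ for the height of a $G$-module $V$ (cf. \S\ref{heights}). Our basic result is the following (cf. Theorem \ref{git}).

\smallskip
$\bullet$\quad \textbf{GIT quotients.} \emph{Let $p>h(G)$ and $p>\hgt_G(V)$. Let $X$ be a smooth irreducible closed $G$-subvariety of $V$ or of $\mathbb{P}(V)^{ss}$ which has a stable point. Then $X\fs G$ has a resolution.}
\smallskip

The stabilizers which occur are not linearly reductive, and we do not use Luna's slice theorem. The proof has the following steps.

\smallskip
$\bullet$\quad We show that a representation of height $<2p-2$ has no higher cohomology, and that its invariants split off (cf. Lemma \ref{block}).

$\bullet$\quad Using deformation theory and a theorem of Prasad and Yu, we deduce that the locus of largest stabilizers is smooth (cf. Proposition \ref{stratum}). Blowing it up lowers the dimension of the stabilizers (cf. Lemma \ref{step}).

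$\bullet$\quad We introduce a condition on the tangent representations, \emph{tameness}, which survives this blow-up and forces the finite stabilizers left at the end to be linearly reductive (cf. Theorem \ref{smooth}).

$\bullet$\quad We finish with the resolution of tame quotient singularities, due to Bergh and Rydh.
\smallskip

The adjoint representation has height $2h(G)-2$, but an equivariant logarithm shows that it is already tame for $p>h(G)$. This gives the first application (cf. Theorems \ref{adjoint}, \ref{bundles}).

\smallskip
$\bullet$\quad \textbf{Principal bundles.} \emph{Let $p>h(G)$. The moduli space of semistable $G$-bundles of any topological type on any smooth projective curve of genus $\ge2$ has a resolution. So has $\fg^{\oplus m}\fs G$ for $m\ge2$.}
\smallskip

In the second application the scheme being divided is singular. O'Grady \cite{og} found that, for rank $2$ sheaves on a complex K3 surface, Kirwan's blow-ups also remove the singularities of the parameter scheme; see \cite{ky} for rank $2$ Higgs bundles. We prove this for arbitrary divisibility, in characteristic $p$, and without assuming any formality (cf. Theorem \ref{sympl}). We obtain the following (cf. Theorem \ref{sheaves}).

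\smallskip
$\bullet$\quad \textbf{Higgs bundles.} \emph{The moduli space of semistable Higgs bundles of rank $r$ and degree $e$ on a curve of genus $\ge2$ has a resolution if $p>\gcd(r,e)$.}

$\bullet$\quad \textbf{Sheaves on surfaces.} \emph{Let $w$ be a primitive Mukai vector with $w^2\ge2$ on a K3 or abelian surface. The moduli space of semistable sheaves with Mukai vector $mw$, for a generic polarization, has a resolution if $p>m$.}
\smallskip

We do not settle the remaining small characteristics. Remark \ref{wild} shows that wild stabilizers appear at $p=h(G)$.

The use of heights and exponentials comes from Serre \cite{se1,se2}. Balaji, Deligne and Parameswaran \cite{bdp} applied it to non-reduced stabilizers and to \'etale slices. The equivariant logarithm is a variant of that of Bardsley and Richardson \cite{bar}. The comparison of tangent cones with moment maps of quivers follows Kaledin, Lehn and Sorger \cite{kls}.

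The paper is arranged as follows. In \S\ref{prelim} we fix notation and state the results that we quote. In \S\ref{locus} we study the centre of the blow-up, and in \S\ref{blowup} the blow-up itself. In \S\ref{tame} we resolve quotients of smooth varieties, and in \S\ref{adj} we treat the adjoint action. In \S\ref{symplectic} we allow moment map singularities. The moduli spaces are treated in \S\ref{moduli}.

\section{Preliminaries}\label{prelim}
In this section we collect what we need about representations, stabilizers and quotients. Points are $K$-points unless stated otherwise. Stabilizers and fixed loci carry their scheme structures. An element $\xi$ of the Lie algebra of a group scheme is \emph{nilpotent} if $\xi^{[p^j]}=0$ for some $j$.

\subsection{Heights and exponentials}\label{heights}
Let $G$ be connected reductive, with Lie algebra $\fg$. Let $h(G)$ be the largest Coxeter number of a simple factor of $G$ ($1$ for a torus), and let $2\rho^\vee$ be the sum of the positive coroots. For a finite dimensional $G$-module $U$, set
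$$\hgt_G(U)=\max\{\langle\chi,2\rho^\vee\rangle\mid \chi\text{ a weight of }U\}.$$
Thus $\hgt_G(\fg)=2h(G)-2$. We recall the following (cf. \cite{se1,se2,bdp}).

\smallskip\noindent\textbf{Fact 1.} If $R\subset G$ is a connected reductive subgroup, then $h(R)\le h(G)$.

\smallskip\noindent\textbf{Fact 2.} Let $p>h(G)$. There is a $G$-equivariant isomorphism $\exp$, with inverse $\log$, from the nilpotent variety of $\fg$ onto the unipotent variety of $G$. It identifies the unipotent radical of a Borel subgroup with its Lie algebra, equipped with the Campbell-Hausdorff law. The map $t\mapsto\exp(t\xi)$ is a homomorphism with derivative $\xi$.

\smallskip\noindent\textbf{Fact 3.} Let $p>h(G)$. There is a homomorphism $SL_2\to G$ which restricts to $2\rho^\vee$ on the diagonal torus.

\begin{lem}[Serre]\label{height}
Let $p>h(G)$, and let $U$ be a $G$-module.
\begin{enumerate}
\item For nilpotent $\xi\in\fg$, the matrix coefficients of $\exp(t\xi)$ on $U$ have degree $\le\hgt_G(U)$ in $t$.
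\item Let $R\subset G$ be a connected reductive subgroup such that $\exp\xi\in R$ for all nilpotent $\xi\in\Lie R$. Then $\hgt_R(U)\le\hgt_G(U)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We may take $\xi$ in the span of the positive root vectors. The coefficient of $\exp\xi$ from weight $\chi'$ to weight $\chi$ is a polynomial in $\xi$. It is homogeneous of degree $\langle\chi-\chi',\rho^\vee\rangle\le\hgt_G(U)$ when each coordinate is weighted by the height of its root. Its ordinary degree is no larger.

(2) Apply Facts 1 and 3 to $R$. Let $a(t)\in R$ be the image of the upper unipotent subgroup of $SL_2$, let $\xi=a'(0)$, and let $b(t)=\exp_G(t\xi)\in R$. Conjugation by $2\rho_R^\vee(s)$ replaces $t$ by $s^2t$ in both $a$ and $b$. Hence both lie in the positive unipotent subgroup of $R$, and their logarithms in $R$ have the form $\sum_{1\le j<h(R)}t^j\xi_j$ with $\xi_1=\xi$. Since $a$ and $b$ are homomorphisms, $(n^j-n)\xi_j=0$ for all $n\in\mathbb{F}_p$. So $\xi_j=0$ for $j>1$, and $a=b$. On an $SL_2$-module with largest weight $n$, the element $a(t)$ has a matrix coefficient of degree $n$. Now apply (1).
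\end{proof}

\subsection{The summand $U_+$}
\begin{lem}\label{block}
Let $R$ be connected reductive with $p>h(R)$, and let $U$ be an $R$-module with $\hgt_R(U)<2p-2$. Then $U=U^R\oplus U_+$, where $U_+$ has no trivial composition factor. Further, $H^i(R,U)=0$ for $i>0$.
\end{lem}
\begin{proof}
By the linkage principle and the vanishing of $H^i(R,K)$ for $i>0$ (cf. \cite{ja}, II.6 and II.4), it suffices to show that a dominant weight $\chi\ne0$ linked to $0$ has $\langle\chi,2\rho^\vee\rangle\ge2p-2$. We may suppose that the root system is irreducible. Let $h$ be its Coxeter number and $\alpha_0$ its highest short root.

Join the alcove of $\rho$ to that of $\chi+\rho$ by a minimal gallery. It stays in the dominant chamber, and each successive reflection adds a positive multiple of a positive root. The first one adds $(p-h+1)\alpha_0$. In every type $\langle\alpha_0,2\rho^\vee\rangle\ge h$. Hence
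$$\langle\chi,2\rho^\vee\rangle\ge(p-h+1)h=2p-2+(h-2)(p-1-h)\ge2p-2.\qedhere$$
\end{proof}
The functor $U\mapsto U_+$ is exact on such modules.

\subsection{Clean stabilizers}
For an affine group scheme $H$ of finite type, let $H^\flat$ be the identity component of $H_{red}$.
\begin{defn}
We call $H$ \emph{clean} if every unipotent element of $H(K)$ lies in $H^\flat$, and every nilpotent element of $\Lie H$ lies in $\Lie H^\flat$.
\end{defn}
\begin{lem}\label{clean}
Let $H$ be clean, and let $R=H^\flat$ be reductive.
\begin{enumerate}
\item All composition factors of the $R$-module $\Lie H/\Lie R$ are trivial.
\item If $R$ is a central torus, then $H/R$ is linearly reductive.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $\xi\in\Lie H$ has weight $\chi\ne0$, then $\xi^{[p^j]}$ has weight $p^j\chi$. So $\xi$ is nilpotent and lies in $\Lie R$.

(2) By Jordan decomposition, the finite group scheme $H/R$ has no point of order $p$ and no non-zero nilpotent element in its Lie algebra. Thus its component group has order prime to $p$. Its identity component contains no $\alpha_p$, and is therefore diagonalizable (cf. \cite{dg}, IV, \S3, no.~3).
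\end{proof}

\subsection{Quotients}\label{quot}
Let a connected reductive group $\Gamma$, with Lie algebra $\fl$, act on a scheme $X$ of finite type. A \emph{quotient} is an affine invariant morphism $q:X\to M$ to a quasi-projective scheme such that $\cO_M=(q_*\cO_X)^\Gamma$. By geometric reductivity, $q$ is surjective and takes disjoint closed invariant sets to disjoint closed sets.

\smallskip\noindent\textbf{Notation.} For $x\in X$, let $H_x$ be the stabilizer, and put
$$R_x=H_x^\flat,\qquad N_x=T_xX/\fl\cdot x.$$
If $X$ has a quotient and the orbit of $x$ is closed, then this orbit is affine, and so $R_x$ is reductive (cf. \cite{ri}). Let $C_xX\subset T_xX$ be the tangent cone. Let $\Ob_xX=\Ext^1(L_X,K(x))$ be the obstruction space. If $\widehat{\cO}_{X,x}=P/J$ is a minimal presentation by a power series ring $(P,\fm)$, then $\Ob_xX$ is dual to $J/\fm J$. The \emph{embedding codimension} at $x$ is $\dim T_xX-\dim_xX$.

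\begin{thm}[\cite{py}, Theorem 1.2]\label{py}
Let $\mathcal{R}$ be a flat affine group scheme of finite type over $K[[t]]$, with smooth connected generic fibre. Suppose that $(\mathcal{R}_K)^\flat$ is reductive. Then, as $p\ne2$, $\mathcal{R}$ is a reductive group scheme.
\end{thm}

\begin{thm}[\cite{be,ber}; see also \cite{bu}]\label{br}
Let $\mathcal{X}$ be a smooth algebraic stack of finite type over $K$, with finite inertia and linearly reductive stabilizers. Then its coarse space has a resolution.
\end{thm}

\begin{cor}\label{last}
Let $X\to M$ be a quotient with $X$ smooth, and let $S\subset\Gamma$ be a central torus acting trivially. If $H_x$ is clean and $R_x=S$ for all $x$, then $M$ has a resolution.
\end{cor}
\begin{proof}
The stack $[X/(\Gamma/S)]$ has finite stabilizers and adequate moduli space $M$. So it has finite inertia and coarse space $M$ (cf. \cite{al}, \S8.3). Apply Lemma \ref{clean},(2) and Theorem \ref{br}.
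\end{proof}

\section{The locus $Z$}\label{locus}
\setcounter{subsubsection}{0}
In this section we prove the smoothness of the centres to be blown up. Let $\Gamma$ act on $X$, fix $x\in X$, and write $H,R,N$ for $H_x,R_x,N_x$. Let $\fh,\fr$ be the Lie algebras of $H,R$.

\begin{defn}\label{adm}
The point $x$ is \emph{admissible} if
\begin{enumerate}
\item $H$ is clean, $R$ is reductive, $p>h(R)$ and $\hgt_R(N)<2p-2$;
\item $R(K)$ fixes no non-zero vector of $\Ob_x(X^T)$, where $T$ is the maximal central torus of $R$.
\end{enumerate}
\end{defn}
Condition (2) holds whenever $X$ is smooth at $x$, since $X^T$ is then smooth at $x$.

\begin{prop}\label{stratum}
Let $x$ be admissible, and let $Z$ be the reduced closed subscheme of points whose stabilizer has dimension $\ge\dim R$. Then $Z$ is smooth at $x$, and $T_xZ$ is the inverse image $W\subset T_xX$ of $N^R$.
\end{prop}
\begin{proof}
By Lemmas \ref{block} and \ref{clean},(1), the $R$-modules $\fh$ and $N$ have no higher cohomology, and $\fh=\fr+\fh^R$. For a local Artin $K$-algebra $A$ with residue field $K$, let $D(A)$ be the set of pairs $(\eta,\sigma)$, where $\eta\in X(A)$ lifts $x$, and $\sigma:R_A\to\Gamma_A$ is a homomorphism which lifts the inclusion and fixes $\eta$.

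\smallskip\noindent\textbf{Step 1: $D$ is unobstructed.} Let $A'\to A$ be a surjection with kernel of length one, and let $(\eta,\sigma)\in D(A)$. By the rigidity of tori, after conjugating by an element of $\ker(\Gamma(A)\to\Gamma(K))$ we may suppose that $\sigma|_T$ is the inclusion. Then $\eta\in X^T(A)$, and $\sigma$ takes values in the smooth centralizer $\Gamma^T$. For $r\in R(K)$, the element $\sigma(r)$ fixes $\eta$ and lifts to $\Gamma^T(A')$. Hence the obstruction to lifting $\eta$, which lies in $\Ob_x(X^T)$, is fixed by $r$. It therefore vanishes.

Choose a lift $\eta'$ of $\eta$, and a lift $\sigma'$ of $\sigma$ as a morphism of schemes. The defects
$$\sigma'(r)\sigma'(s)\sigma'(rs)^{-1}\in\fl,\qquad \sigma'(r)\eta'-\eta'\in T_xX$$
form a $1$-cocycle in the total Hochschild complex of $R$ with values in $[\fl\to T_xX]$, placed in degrees $-1,0$. Changing the choices adds an arbitrary coboundary. The two-term complex has cohomology $\fh$ and $N$, and $H^2(R,\fh)=H^1(R,N)=0$. So $(\eta,\sigma)$ lifts to $D(A')$.

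The lifts form a torsor under the space of $0$-cocycles. These are the pairs $(z,w)\in Z^1(R,\fl)\oplus T_xX$ with $z(r)\cdot x+rw-w=0$.

\smallskip\noindent\textbf{Step 2: the image of $D$.} Since $H^2(R,\fh)=0$, the map $(z,w)\mapsto w$ has image $W$. Its kernel is $Z^1(R,\fh)=B^1(R,\fh)=B^1(R,\fr)$. By Step 1 there is a formal family $(\eta_u,\sigma_u)$ over a power series ring $P$ such that $\eta_u$ maps the tangent space of $P$ isomorphically onto $W$. Thus $\eta_u$ identifies $\Spec P$ with a closed subscheme $\Sigma$ of $\Spec\widehat{\cO}_{X,x}$.

Let $\widehat R$ be the completion of $R$ at $1$. The map
$$\Spf P\times\widehat R\to D,\qquad (s,g)\mapsto(\eta_u(s),\,\sigma_u(s)\circ\mathrm{Int}\,g)$$
has formally smooth source and is surjective on tangent spaces. By induction on the length of $A$, it is surjective on $A$-points. Hence $\eta\in\Sigma(A)$ for every $(\eta,\sigma)\in D(A)$.

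\smallskip\noindent\textbf{Step 3: $\Sigma=\Spec\widehat{\cO}_{Z,x}$.} The restriction of $\sigma_u$ to the $j$-th Frobenius kernel of $R$, a finite scheme, is defined over $P$ and is a closed immersion. So the stabilizer of the generic point of $\Sigma$ has $j$-th Frobenius kernel of order $\ge p^{j\dim R}$ for all $j$. Its dimension is then $\ge\dim R$, and $\Sigma\subset\Spec\widehat{\cO}_{Z,x}$.

Conversely, let $\eta\in Z(K[[t]])$ be an arc centred at $x$. After a finite extension of $K((t))$, the stabilizer of its generic point contains a smooth connected subgroup of dimension $\dim R$. The closure $\mathcal{R}$ of this subgroup in $\Gamma_{K[[t]]}$ fixes $\eta$, and $(\mathcal{R}_K)^\flat=R$ for reasons of dimension. By Theorem \ref{py}, $\mathcal{R}$ is reductive, so $\mathcal{R}\cong R_{K[[t]]}$ by an isomorphism which is the identity on the special fibre. By Step 2, $\eta$ lies in $\Sigma$. Since $\widehat{\cO}_{Z,x}$ is reduced and arcs are dense in its spectrum, the result follows.
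\end{proof}

\section{The blow-up $X'$}\label{blowup}
\setcounter{subsubsection}{0}
In this section we describe one step of Kirwan's procedure. Let $q:X\to M$ be a quotient, let $d$ be the largest dimension of a stabilizer, and let $Z$ be the reduced locus where it is attained. The orbits in $Z$ are closed. \emph{We assume that all points of $Z$ are admissible}, so that $Z$ is smooth.

Let $I$ be the ideal of $Z$, and let $\widetilde X=\Proj\bigoplus I^n$, with exceptional divisor $E$. Set $M'=\Proj\bigoplus(q_*I^n)^\Gamma$; it is projective over $M$. Let $X'\subset\widetilde X$ be the open set where some local section of $(q_*I^n)^\Gamma$, $n>0$, does not vanish. Then $X'\to M'$ is a quotient.

Let $y\in E$ lie over $x\in Z$. Write $H,R,N$ for $H_x,R_x,N_x$, and $F$ for the scheme-theoretic fibre of $\widetilde X$ over $x$. By Proposition \ref{stratum}, $F$ lies in the space of lines in $T_xX/T_xZ\cong N_+$. Let $v\in N_+$ span the line $y$, and let $R_v$ be the stabilizer of $v$ in $R$.

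\begin{lem}\label{step}
\begin{enumerate}
\item We have $X'\setminus E=q^{-1}(M\setminus q(Z))$, and $M'\to M$ is an isomorphism over $M\setminus q(Z)$.
\item Let $y\in E\cap X'$ have closed orbit in $X'$. Then
\begin{enumerate}
\item $R_y=(R_v)^\flat\ne R$, and $R\cdot v$ is closed in $N_+$;
\item if $R_v$ is clean, so is $H_y$;
\item the kernel and cokernel of the map $T_yF/\fr\cdot y\to N_y$ have only trivial composition factors as $R_y$-modules.
\end{enumerate}
\item All stabilizers on $X'$ have dimension $<d$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Over $M\setminus q(Z)$, $I$ is the unit ideal. An invariant section of $I^n$, $n>0$, vanishes as a function on all of $q^{-1}(q(Z))$. So the points of this set outside $Z$ are not in $X'$.

(2) An invariant section not vanishing at $y$ gives an $H$-invariant form $f$ of positive degree on the cone over $F$, with $f(v)\ne0$. Hence $R_y$ fixes $v$, and $R_y=(R_v)^\flat$. This is not $R$, since $N_+^R=0$.

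The set $\Gamma y\cap F$ is closed in $\{f\ne0\}\subset F$, and is a finite union of $R$-orbits of equal dimension. So $R\cdot y$ is closed in $\{f\neq 0\}$. Every orbit in the closure of $R\cdot v$ then maps onto $R\cdot y$, and has dimension $\ge\dim R\cdot y=\dim R\cdot v$. This proves (a).

A unipotent element of $H_y$ lies in $R$, since $H$ is clean. It preserves the line $Kv$, and hence fixes $v$. The same applies to nilpotent elements, and (b) follows.

The kernel in (c) is $\fh\cdot y/\fr\cdot y$, a quotient of $\fh/\fr$. As for the cokernel, $T_y\widetilde X/T_yE$ embeds in $Kv$, and $T_yE/(T_yF+\fl\cdot y)$ embeds in $T_xZ/\fl\cdot x=N^R$.

(3) The largest dimension is attained on a closed orbit, so this follows from (1) and (2),(a).
\end{proof}

\section{Tame representations}\label{tame}
\setcounter{subsubsection}{0}
In this section we give a condition under which the blow-up of a smooth $X$ can be repeated until Corollary \ref{last} applies.

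\begin{defn}\label{deftame}
Let $N$ be a representation of a connected reductive group $R$. By induction on $\dim R$, we call $(R,N)$ \emph{tame} if
\begin{enumerate}
\item $p>h(R)$ and $\hgt_R(N)<2p-2$;
\item for every $v\in N$ such that $(R_v)^\flat$ is reductive and different from $R$, the group $R_v$ is clean and $((R_v)^\flat,N/\fr\cdot v)$ is tame.
\end{enumerate}
A point $x$ with closed orbit is \emph{tame} if $H_x$ is clean and $(R_x,N_x)$ is tame.
\end{defn}

\begin{rem}\label{plus}
By the same induction, adding or removing a trivial direct summand does not affect tameness. So, given (1), tameness depends only on $N_+$.
\end{rem}

\begin{thm}\label{smooth}
Let $X\to M$ be a quotient with $X$ smooth and irreducible. Suppose that a central torus $S\subset\Gamma$ acts trivially, and that $R_x=S$ for some point $x$ with closed orbit. If all points with closed orbit are tame, then $M$ has a resolution.
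\end{thm}
\begin{proof}
We use induction on $d$. If $d=\dim S$, then all orbits are closed and Corollary \ref{last} applies. Let $d>\dim S$. The points of $Z$ are admissible, so \S\ref{blowup} applies, and $X'$ is smooth and irreducible. The given closed orbit lies over $M\setminus q(Z)$. Hence it survives in $X'$, and $M'\to M$ is birational.

It remains to see that a point $y\in E\cap X'$ with closed orbit is tame. We use the notation of Lemma \ref{step}. The group $R_y=(R_v)^\flat$ is reductive and different from $R$. As $(R,N_+)$ is tame, $R_v$ is clean, and so $H_y$ is clean. Also, $(R_y,N_+/\fr\cdot v)$ is tame. Here $F=\mathbb{P}(N_+)$, so that
$$T_yF/\fr\cdot y\cong N_+/(Kv+\fr\cdot v).$$
By Lemma \ref{step},(2),(c), the $R_y$-modules $N_y$ and $N_+/\fr\cdot v$ have the same non-trivial composition factors. So $N_y$ has height $<2p-2$, and $(N_y)_+\cong(N_+/\fr\cdot v)_+$ by exactness. We conclude by Remark \ref{plus}.
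\end{proof}

\begin{prop}\label{low}
Let $p>h(R)$ and $p>\hgt_R(N)$. Then for every $v\in N$, the stabilizers of $v$ and of $Kv$ are clean, and contain $\exp(t\xi)$ for every nilpotent $\xi$ in their Lie algebra. Further, $(R,N)$ is tame.
\end{prop}
\begin{proof}
By Lemma \ref{height},(1), the homomorphism $t\mapsto\exp(t\xi)$ acts on $N$ by polynomials of degree $<p$. It therefore acts as $\sum_{i<p}t^i\xi^i/i!$. If $\xi$ preserves $Kv$, then $\xi v=0$, and $\exp(t\xi)$ fixes $v$. If $\exp\xi$ preserves $Kv$, then $\exp(t\xi)v-v$ vanishes on $\mathbb{F}_p$, and hence identically. This gives the first assertion.

If $(R_v)^\flat$ is reductive, then Fact 1 and Lemma \ref{height},(2) show that the pair $((R_v)^\flat,N/\fr\cdot v)$ again satisfies the hypotheses. Tameness follows by induction.
\end{proof}

\begin{thm}\label{git}
Let $G$ be connected reductive, and let $V$ be a $G$-module with $p>h(G)$ and $p>\hgt_G(V)$. Let $X$ be a smooth irreducible closed $G$-subvariety of $V$ or of $\mathbb{P}(V)^{ss}$, having a closed orbit with finite stabilizer. Then $X\fs G$ has a resolution.
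\end{thm}
\begin{proof}
Let $x$ have closed orbit. By Proposition \ref{low} and Lemma \ref{height},(2), $H_x$ is clean and $\hgt_{R_x}(V)<p$. Up to a twist by a character, $N_x$ is a subquotient of $V$. So $x$ is tame, by Fact 1 and Proposition \ref{low}. Apply Theorem \ref{smooth}.
\end{proof}

\begin{cor}
The GIT moduli space of hypersurfaces of degree $e\ge3$ in $\mathbb{P}^n$ has a resolution if $p>ne$.
\end{cor}
\begin{proof}
The forms of degree $e$ have height $ne\ge n+1=h(SL_{n+1})$, and smooth hypersurfaces are stable.
\end{proof}

\section{Results for the adjoint action}\label{adj}
\setcounter{subsubsection}{0}
In this section $G$ is connected reductive and $p>h(G)$. We show that $\fg$, and representations which behave like it, are tame, although their height may exceed $p$. Let $\widehat G$ and $\widehat{\fg}$ be the formal completions of $G$ and $\fg$ along the unipotent and nilpotent varieties.

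\begin{lem}\label{log}
The map $\log$ extends to a $G$-equivariant isomorphism $\lambda:\widehat G\to\widehat{\fg}$.
\end{lem}
\begin{proof}
As $p>h(G)$, there is an \'etale isogeny to $G$ from the product of a torus and a simply connected group, and it identifies the completions. The case of a torus being clear, let $G$ be simply connected.

The ideal $J$ of the unipotent variety is generated by a regular sequence of class functions (cf. \cite{st}). The ring $K[G]$ has a good filtration for the conjugation action (cf. \cite{do}), and $\fg^*\cong\fg$ is a sum of simple Weyl modules. Hence $H^i(G,K[G]\otimes\fg)=0$ for $i>0$, and the Koszul complex gives $H^1(G,J\otimes\fg)=0$. So $\log$ extends to an equivariant morphism $\lambda:G\to\fg$.

Its differential at $1$ is equivariant and fixes the root vectors, so it is the identity. The \'etale locus of $\lambda$ is open, is stable under conjugation, and contains $1$. It therefore contains the unipotent variety, and the result follows.
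\end{proof}

Below, $A$ denotes an arbitrary local Artin $K$-algebra with residue field $K$.

\begin{prop}\label{logtame}
Let $R\subset G$ be a connected reductive subgroup, and let $N$ be an $R$-module all of whose weights occur in $\fg$. Suppose that for all $A$ and all $u\in\widehat G(A)$:
\begin{enumerate}
\item $u\in R(A)$ if and only if $\lambda(u)\in\fr\otimes A$;
\item if $u\in R(A)$ and $v\in N\otimes A$, then $uv=v$ if and only if $\lambda(u)v=0$.
\end{enumerate}
Then $(R,N)$ is tame.
\end{prop}
\begin{proof}
By (1) and Lemma \ref{height},(2),
$$\hgt_R(N)\le\hgt_R(\fg)\le2h(G)-2<2p-2.$$
Let $v\in N$. By (1) and (2), an element $u\in\widehat G(A)$ lies in $R_v(A)$ if and only if $\lambda(u)\in(\Lie R_v)\otimes A$. Taking $u$ congruent to $1$, we see that $R_v$ is smooth. Taking $A=K$, we see that a unipotent $u\in R_v$ is joined to $1$ in $R_v$ by $\exp(t\log u)$. Thus $R_v$ is clean, and $R'=(R_v)^\flat$ satisfies (1).

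By induction, it suffices to check (2) for $(R',N/\fr\cdot v)$. Let $u\in R'(A)\cap\widehat G(A)$, $w\in N\otimes A$, and $\epsilon^2=0$. For $\zeta\in\fr\otimes A$ we have
\begin{align*}
(1+\epsilon\zeta)u\cdot(v+\epsilon w)&=v+\epsilon(uw+\zeta v),\\
(\lambda(u)+\epsilon\zeta)\cdot(v+\epsilon w)&=\epsilon(\lambda(u)w+\zeta v).
\end{align*}
So $u$ fixes the class of $w$ if and only if some lift of $u$ to $R(A[\epsilon])$ fixes $v+\epsilon w$. Likewise $\lambda(u)$ kills the class of $w$ if and only if some lift of $\lambda(u)$ to $\fr\otimes A[\epsilon]$ kills $v+\epsilon w$. These conditions are equivalent, by (1) and (2) for $A[\epsilon]$.
\end{proof}

\begin{thm}\label{adjoint}
If $p>h(G)$ and $m\ge2$, then $\fg^{\oplus m}\fs G$ has a resolution.
\end{thm}
\begin{proof}
Let $v\in\fg\otimes A$. By Lemma \ref{log}, the element $1+\epsilon v\in G(A[\epsilon])$ centralizes $u$ if and only if it centralizes $\lambda(u)$. So $(G,\fg^{\oplus m})$ is tame by Proposition \ref{logtame}, and hence so are all points with closed orbit.

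For a proper parabolic subgroup $P$ we have $\dim G/P+m\dim P<m\dim G$. So a general tuple lies in no proper parabolic subalgebra, and is stable modulo the centre by the Hilbert-Mumford criterion. Apply Theorem \ref{smooth}.
\end{proof}

\begin{rem}\label{wild}
Let $G=GL_p$, so that $p=h(G)$, and let $m=2$. Then $Z$ consists of the pairs of scalar matrices. Let $a=\mathrm{diag}(0,1,\dots,p-1)$, and let $b$ be the cyclic permutation matrix with $bab^{-1}=a+1$. The pair $(a,b)$ generates the matrix algebra, and defines a stable point of the exceptional divisor $\mathbb{P}((\fg/K)^{\oplus2})$ over the origin. This point is fixed by $b$, which has order $p$ in $PGL_p$. So Theorem \ref{br} cannot be applied there.
\end{rem}

\section{Symplectic points}\label{symplectic}
In this section we allow $X$ to be singular, with tangent cones given by moment maps.

\subsection{The cones $C(Q,\bn)$}
Let $Q$ be the double of a quiver, with $a_{ij}$ arrows from $i$ to $j$. Its symmetric form is $(e_i,e_j)=2\delta_{ij}-a_{ij}$. We call $Q$ \emph{negative} if $(e_i,e_j)\le-2$ for all $i,j$. For a dimension vector $\bn\ne0$, the group $R=GL_\bn=\prod GL_{n_i}$ acts on the space $\Rep(Q,\bn)$ of representations. It preserves a symplectic form $\omega$, and the moment map is given by $\langle\mu(w),\xi\rangle=\frac12\omega(\xi w,w)$.

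\begin{thm}[\cite{cb}, Theorem 1.2]\label{cb}
If $Q$ is negative, then $\mu^{-1}(0)$ is an integral complete intersection of codimension $\dim R-1$.
\end{thm}
Indeed, $\bn$ lies in the fundamental region, and the function $1-\frac12(\bn,\bn)$ is strictly superadditive on non-zero dimension vectors. These give the hypotheses of \cite{cb}.

A subtorus $T\subset R$ decomposes $\bn$ according to its weights, and $\mu^{-1}(0)^T$ is the product of the zero fibres for the summands. In particular it is integral.

Suppose that $|\bn|=\sum n_i<p$. Then Lemma \ref{block} applies to $\Rep(Q,\bn)$, and
$$\mu^{-1}(0)=\Rep(Q,\bn)^R\times C(Q,\bn),\qquad C(Q,\bn)\subset\Rep(Q,\bn)_+.$$

\begin{defn}\label{defsymp}
Let $X\to M$ be a quotient. A point $x$ with closed orbit is \emph{symplectic} if, for some negative $Q$ and some $\bn\ne0$ with $|\bn|<p$:
\begin{enumerate}
\item $H_x$ is clean, $R_x\cong GL_\bn$, and $N_x\cong\Rep(Q,\bn)$ up to trivial direct summands;
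\item $C_xX$ is the inverse image of $C(Q,\bn)$ under $T_xX\to(N_x)_+$;
\item $C_x(X^T)=(C_xX)^T$ for every subtorus $T\subset R_x$.
\end{enumerate}
\end{defn}

\begin{rem}\label{remsymp}
(i) By (2), $X$ is an analytically irreducible complete intersection at $x$, of embedding codimension $\dim R_x-1$.

(ii) We always have $C_x(X^T)\subset(C_xX)^T$, and by (2) the latter is integral. So (3) is an equality of dimensions.

(iii) Let $T$ be the centre of $R_x$. By (3), $C_x(X^T)$ is a complete intersection of quadrics, which span the $R_x$-module $\bigoplus gl_{n_i}/K$. So $\Ob_x(X^T)$ is the dual of this module, and has no trivial composition factor because $n_i<p$. Thus symplectic points are admissible.
\end{rem}

\begin{lem}\label{model}
Let $Q$ be negative and $|\bn|<p$. Every point $v\in\mu^{-1}(0)$ with closed $R$-orbit is symplectic, and $R_v$ is smooth and connected.
\end{lem}
\begin{proof}
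The representation $v$ is semisimple, say $v=\bigoplus v_j^{\oplus n'_j}$. Thus $R_v=GL_{\bn'}$ with $|\bn'|\le|\bn|$. The module $N_v=(\fr v)^\perp/\fr v$ is the middle cohomology of $\fr\to\Rep(Q,\bn)\to\fr^*$. This complex is a sum of terms $\mathrm{Hom}(K^{n'_j},K^{n'_k})\otimes B_{jk}$. The complex $B_{jk}$ has Euler characteristic $(\dim v_j,\dim v_k)$, and its two outer cohomology groups have dimension $\delta_{jk}$. Hence $N_v\cong\Rep(Q',\bn')$ as a symplectic module, where $Q'$ has the form $(e_j,e_k)=(\dim v_j,\dim v_k)$. So $Q'$ is negative.

For $\xi\in\Lie R_v$ we have $\langle\mu(v+w),\xi\rangle=\frac12\omega(\xi w,w)$. So the tangent cone lies in the inverse image of $C(Q',\bn')$. By Theorem \ref{cb}, both have codimension $\dim R_v-1$ in $(\fr v)^\perp$, and the latter is integral. This gives (2). The same argument, applied to each factor of $\mu^{-1}(0)^T$, gives (3).
\end{proof}

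\subsection{Blowing up symplectic points}
We use the following observation twice. Let $X$ be defined by equations $f_j$ in a smooth variety $P$, and let $Z\subset X$ be smooth, with ideal $I_Z$ in $P$.
\begin{equation*}
\text{If $T_zX=T_zP$ for a dense set of $z\in Z$, then all $f_j$ lie in $I_Z^2$.}\tag{$*$}
\end{equation*}
Indeed, $f_j$ and $df_j$ then vanish along $Z$.

\begin{prop}\label{inherit}
Let $X\to M$ be a quotient in which all points with closed orbit are symplectic, and let $d>1$. Then all points of $X'$ with closed orbit are symplectic, and $M'\to M$ is birational.
\end{prop}
\begin{proof}
Let $x\in Z$. We keep the notation of \S\ref{blowup}, and put $W=T_xZ$ and $C=C(Q,\bn)\subset N_+$.

\smallskip\noindent\textbf{Step 1: $F=\mathbb{P}(C)$.} Embed a neighbourhood of $x$ in a smooth variety of dimension $\dim T_xX$. The embedding codimension is $d-1$ at every point of $Z$. By $(*)$, the equations of $X$ lie in $I_Z^2$, so the fibre at $x$ of the normal cone of $Z$ is contained in $C$. This fibre has dimension $\ge\dim_xX-\dim_xZ=\dim C$. As $C$ is integral, they are equal.

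\smallskip
Now let $y=[v]\in F\cap X'$ have closed orbit. By Lemmas \ref{step} and \ref{model}, $H_y$ is clean, $R_y=R_v=GL_{\bn'}$, and the map $T_yF\to N_y$ induces an isomorphism $\Rep(Q',\bn')_+\cong(N_y)_+$. This gives Definition \ref{defsymp},(1) at $y$.

Near $v$, the scheme $\mu^{-1}(0)$ is $R_y$-equivariantly the product of $F$ and a smooth variety with trivial action. So Lemma \ref{model} also describes the tangent cones at $y$ of $F$ and of its fixed loci under subtori of $R_y$. We must transfer this description from $F$ to $\widetilde X$.

\smallskip\noindent\textbf{Step 2: for every subtorus $T\subset R_y$, the embedding $F^T\subset\widetilde X^T$ is regular at $y$, of codimension $1+\dim W^T$.} Put $e=\dim W^T$. Near $y$, the scheme $F^T=\mathbb{P}(C^T)$ is integral. Its ideal $J$ in $\widetilde X^T$ is generated by $1+e$ elements: an equation of $E$, and lifts of coordinates on the smooth scheme $Z^T$.

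By Definition \ref{defsymp},(3) at $x$, some lift of $v$ lies in $C_x(X^T)$. An arc in $X^T$ with this tangent direction lifts to an arc in $\widetilde X^T$ centred at $y$. So $y$ lies on the strict transform of $X^T$, and
$$\dim_y\widetilde X^T\ge\dim_xX^T=e+\dim C^T=1+e+\dim_yF^T.$$
The surjection $\cO_{F^T,y}[t_0,\dots,t_e]\to\mathrm{gr}_J\cO_{\widetilde X^T,y}$ goes from a domain to a ring of at least the same dimension. It is therefore an isomorphism, which proves the assertion.

\smallskip\noindent\textbf{Step 3: transversality.} Let $\cN$ be the normal space to $F$ in $\widetilde X$ at $y$. By Step 2 for the trivial torus, it is an extension of $Kv$ by $W$. By comparing dimensions, the normal space to $F^T$ in $\widetilde X^T$ is $\cN^T$. Take $T$ to be the centre of $R_y$. The regular embedding gives an exact sequence of $R_y$-modules
$$T_y(\widetilde X^T)\to\cN^T\to\Ob_y(F^T)\to\Ob_y(\widetilde X^T)\to0.$$
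By Remark \ref{remsymp},(iii), $\Ob_y(F^T)$ has no trivial composition factor. This has two consequences.

First, $y$ is admissible. Put $d'=\dim R_y$. By Proposition \ref{stratum}, the locus $Z'\subset X'$ where the stabilizer has dimension $\ge d'$ is smooth at $y$, and $W'=T_yZ'$ is the inverse image of $N_y^{R_y}$.

Second, $T_y\widetilde X\to\cN$ is surjective. For its cokernel is a quotient of $\cN/\fl\cdot x$, which has only trivial composition factors. So the cokernel is fixed by $T$ and embeds in $\Ob_y(F^T)$; hence it is zero.

It follows that $\widetilde X$ is a complete intersection at $y$ with the same embedding codimension as $F$, namely $d'-1$. Also, $(N_y)_+$ maps to zero in $\cN/\fl\cdot x$, so $W'\to\cN$ is surjective. In particular $Z'\setminus E$ is dense in $Z'$ near $y$.

\smallskip\noindent\textbf{Step 4: the tangent cone.} The locus in $X'$ where the stabilizer has dimension $>d'$ is closed and misses the closed orbit of $y$. So its image in $M'$ misses that of $y$, and the points of $Z'$ near $y$ have closed orbits. Those outside $E$ are symplectic, by Lemma \ref{step},(1), and so have embedding codimension $d'-1$.

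Embed a neighbourhood of $y$ in a smooth variety of dimension $\dim T_y\widetilde X$, with equations $f_1,\dots,f_{d'-1}$. By $(*)$ they lie in $I_{Z'}^2$. Hence their quadratic parts are forms on $T_y\widetilde X/W'=(N_y)_+$. By Step 3, $F$ is cut out by further functions with independent differentials, so the $f_j$ restrict to minimal equations for $F$. Since $T_yF$ maps onto $(N_y)_+$, the quadratic parts of the $f_j$ are the equations of $C(Q',\bn')$. They form a regular sequence, and therefore define $C_y\widetilde X$. This is Definition \ref{defsymp},(2). For (3), Steps 2 and 3 give
$$\dim_y\widetilde X^T=\dim(C_yF)^T+\dim\cN^T=\dim(C_y\widetilde X)^T$$
for every subtorus $T\subset R_y$. Thus $y$ is symplectic.

\smallskip\noindent\textbf{Step 5: birationality.} By Remark \ref{remsymp},(i), $X$ is reduced, and each closed orbit lies on just one irreducible component. Since $X'\setminus E$ is dense in $X'$, it suffices to show that no component of $X$ lies in $q^{-1}(q(Z))$. Such a component would contain a point $x\in Z$ with $F\cap X'=\emptyset$.

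But $C$ contains a non-zero $v$ with closed $R$-orbit. Indeed, as $d>1$, we may take either one loop to be a non-zero traceless diagonal matrix, or two opposite arrows which are not dual to each other to form a non-nilpotent $2$-cycle of rank one, and all other arrows to be zero. By Step 1, $v$ gives a closed $\Gamma$-orbit in $\Spec\bigoplus I^n$, disjoint from the zero section. Over an affine neighbourhood of $q(x)$, some homogeneous invariant of positive degree is then non-zero on this orbit. So $[v]\in F\cap X'$.
\end{proof}

\begin{thm}\label{sympl}
Let $X\to M$ be a quotient, and let a central subgroup $\mathbb{G}_m\subset\Gamma$ act trivially. If all points with closed orbit are symplectic, then finitely many of the blow-ups of \S\ref{blowup} make $X$ smooth, and $M$ has a resolution.
\end{thm}
\begin{proof}
By Proposition \ref{inherit} and Lemma \ref{step},(3), we reach $d=1$. Then all orbits are closed, and the embedding codimension is $0$ everywhere. Apply Corollary \ref{last}.
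\end{proof}

\section{Application to moduli problems}\label{moduli}
In this section we verify the hypotheses of Theorems \ref{smooth} and \ref{sympl} for moduli spaces. Let $Y$ be a smooth projective connected curve of genus $g\ge2$.

\subsection{Principal bundles}
Let $G$ be connected reductive. The stack of semistable $G$-bundles on $Y$ of a given topological type is smooth, irreducible and of finite type. It has a quasi-projective adequate moduli space $M_G$ (cf. \cite{glss,hz}). Stable bundles exist; they are closed points of the stack, and their automorphism groups are finite modulo the centre of $G$ (cf. \cite{glss,bh}).

\begin{thm}\label{bundles}
If $p>h(G)$, then $M_G$ has a resolution.
\end{thm}
\begin{proof}
Let $\mathcal{E}$ be a $G$-bundle on $Y$. Since $Y$ is projective, an automorphism of $\mathcal{E}$ which is unipotent at one point is unipotent everywhere. The same holds for nilpotence of sections of $\ad\mathcal{E}$. For any deformation $\mathcal{E}_A$ of $\mathcal{E}$, Lemma \ref{log} gives a bijection
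\begin{equation*}
\left\{\begin{array}{c}\text{automorphisms of $\mathcal{E}_A$}\\ \text{with unipotent reduction}\end{array}\right\}
\xrightarrow{\ \lambda\ }
\left\{\begin{array}{c}\text{sections of $\ad\mathcal{E}_A$}\\ \text{with nilpotent reduction}\end{array}\right\}.\tag{$**$}
\end{equation*}
Hence $H=\Aut\mathcal{E}$ is smooth. It is clean, since a unipotent $u$ is joined to $1$ by $\exp(t\log u)$. In the same way, for a non-zero reduced effective divisor $\Delta$, the automorphisms which are trivial along $\Delta$ form a smooth connected unipotent group with Lie algebra $H^0(Y,\ad\mathcal{E}(-\Delta))$.

Choose $\Delta$, of degree $s$, such that this space vanishes for all semistable $\mathcal{E}$ of the given type. Such bundles, together with a trivialization along $\Delta$, form a smooth irreducible algebraic space $X$, and our stack is $[X/\Gamma]$ with $\Gamma=G^s$. The morphism $X\to M_G$ is affine (cf. \cite{al}, \S4.3), so it is a quotient in the sense of \S\ref{quot}. The maximal central torus $S$ of $G$, embedded diagonally, acts trivially. A stable bundle gives a closed orbit with $R_x=S$.

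Let $x$ have closed orbit, with bundle $\mathcal{E}$. Then $R=H^\flat$ is reductive and $N_x=H^1(Y,\ad\mathcal{E})$. Evaluation at a point of $\Delta$ gives a homomorphism $H\to G$. Its kernel is smooth, connected, unipotent and normal, and hence trivial. So $R\subset G$, and $(**)$ gives condition (1) of Proposition \ref{logtame}. A maximal torus of $R$ decomposes $\ad\mathcal{E}$ into weight subbundles, so the weights of $N_x$ occur in $\fg$.

Finally, $v\in N_x\otimes A$ defines a deformation $\mathcal{E}_v$ of $\mathcal{E}\otimes A$ over $A[\epsilon]$. An element $u\in R(A)$ fixes $v$ if and only if it lifts to an automorphism of $\mathcal{E}_v$. An element of $\fr\otimes A$ kills $v$ if and only if it lifts to a section of $\ad\mathcal{E}_v$. So $(**)$ for $\mathcal{E}_v$ gives condition (2) of Proposition \ref{logtame}. Thus $x$ is tame, and Theorem \ref{smooth} applies.
\end{proof}

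\subsection{Higgs bundles and sheaves on surfaces}
For a primitive Mukai vector $w$, we call a polarization \emph{generic} for $mw$ if the stable factors of every Gieseker semistable sheaf with Mukai vector $mw$ have Mukai vectors which are multiples of $w$.

\begin{thm}\label{sheaves}
Let $p>m$. The following moduli spaces have resolutions:
\begin{enumerate}
\item that of semistable Higgs bundles on $Y$ of rank $r$ and degree $e$, where $\gcd(r,e)=m$;
\item that of semistable sheaves with Mukai vector $mw$ on a K3 or abelian surface, where $w$ is primitive, $w^2\ge2$, and the polarization is generic.
\end{enumerate}
\end{thm}
\begin{proof}
In both cases the moduli space is a quotient of a scheme $X$ by $\Gamma=GL(V)$, with the scalars acting trivially (cf. \cite{ni,la}). Here $X$ parametrizes semistable objects $\mathcal{F}$ together with an isomorphism $V\cong H^0(\mathcal{F}(k))$, $k\gg0$. By Theorem \ref{sympl}, it suffices to show that a point $x$ with closed orbit is symplectic.

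Such a point represents a sum $\mathcal{F}=\bigoplus\mathcal{F}_i^{\oplus n_i}$, where the $\mathcal{F}_i$ are stable and pairwise non-isomorphic. We have $|\bn|\le m<p$, $H_x=GL_\bn$ and $N_x=\Ext^1(\mathcal{F},\mathcal{F})$. In case (1), the $\Ext$ groups are those of Higgs sheaves. By Serre duality, $N_x=\Rep(Q,\bn)$ for a double quiver $Q$ with $(e_i,e_j)=\chi(\mathcal{F}_i,\mathcal{F}_j)$. This number is $-r_ir_j(2g-2)$ in case (1), where $r_i$ is the rank of $\mathcal{F}_i$. It is $-m_im_jw^2$ in case (2), where $m_iw$ is the Mukai vector of $\mathcal{F}_i$. So $Q$ is negative.

The obstruction to extending a first order deformation to second order is its Yoneda square. Under Serre duality this is the moment map, up to a non-zero constant (cf. \cite{kls}, \S3). So $C_xX$ is contained in the inverse image of $C(Q,\bn)$. By Theorem \ref{cb}, equality holds provided that the embedding codimension at $x$ is at most $\dim H_x-1$.

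In case (2), the trace of an obstruction is the obstruction for the determinant (cf. \cite{hl}, \S4.5), and it vanishes because the Picard scheme is smooth. The trace $\Ext^2(\mathcal{F},\mathcal{F})\to H^2(\cO)$ is dual to the inclusion of the scalars in $\mathrm{End}\,\mathcal{F}$. So its kernel has dimension $\dim H_x-1$, as required.

In case (1), the stack of vector bundles $\mathcal{E}$ is smooth of dimension $r^2(g-1)$. Locally over it, the Higgs fields form the kernel of a map of vector bundles $B^0\to B^1$ which computes the cohomology of $\mathcal{E}nd\,\mathcal{E}\otimes\omega_Y$. We have $\mathrm{rk}\,B^0-\mathrm{rk}\,B^1=r^2(g-1)$. The trace gives a surjection $B^1\to\cO$ which kills the image of $B^0$, so one equation is redundant. Hence $[X/\Gamma]$ has dimension $\ge2r^2(g-1)+1$ at $x$. Since $\dim N_x-\dim H_x=2r^2(g-1)+\dim H_x$, the bound follows.

This proves Definition \ref{defsymp},(1),(2). A subtorus $T\subset H_x$ decomposes $V$ and $\mathcal{F}$ into weight spaces $V_a$ and $\mathcal{F}_a$. Near $x$, the scheme $X^T$ is the product of the parameter schemes for the pairs $(V_a,\mathcal{F}_a)$. Each $\mathcal{F}_a$ is a sum of copies of the $\mathcal{F}_i$, so the above computation of the tangent cone applies to each factor. This gives Definition \ref{defsymp},(3).
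\end{proof}

\end{document}
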